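\documentclass{amsart}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Claim}{Claim}

\begin{document}

\title[JSJ tori and exceptional Dehn fillings]{JSJ tori and distances between exceptional Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that a Dehn filling $M(\alpha)$ of a one-cusped hyperbolic 3-manifold is irreducible and has $n\ge 2$ JSJ tori.
We prove that the boundary of a reduced singular surface $P$ in $M$ has intersection number at most $(1+C\log n/n)\,|\chi(P)|$ with $\alpha$, where $C$ is a universal constant.
Two applications follow.
(i) If some filling at distance at least two from $\alpha$ is non-hyperbolic, then $n$ is universally bounded.
Thus the bound on JSJ pieces that Motegi asked for in the 3-sphere exists for non-integral surgeries on hyperbolic knots in all non-hyperbolic 3-manifolds.
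In this generality, distance two is optimal.
Motegi's original question, which comes down to integral surgeries in the 3-sphere, remains open.
(ii) We bound the distance from $\alpha$ to any boundary slope, and deduce restrictions on the remaining integral surgeries.
\end{abstract}

\maketitle

\section{Introduction}

We first fix some terms.
Throughout, $M$ is a compact, connected, orientable 3-manifold bounded by one torus, whose interior has a complete hyperbolic metric of finite volume.
A \emph{slope} is an isotopy class of essential simple closed curves on $\partial M$, and the \emph{distance} $\Delta(\alpha,\beta)$ is the geometric intersection number of the slopes $\alpha$ and $\beta$.
The Dehn filling of $M$ along $\alpha$ is written $M(\alpha)$, and $\alpha$ is \emph{exceptional} if $M(\alpha)$ is not hyperbolic.
A surgery on a knot is \emph{integral} or \emph{non-integral} according as its slope has distance one or at least two from the meridian.

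A closed, orientable, irreducible 3-manifold contains a minimal family of disjoint incompressible tori cutting it into Seifert fibered and atoroidal pieces, unique up to isotopy \cite{JS, Joh}.
These are its \emph{JSJ tori} and \emph{JSJ pieces}.

By a \emph{singular surface} in $M$ we mean a map $f\colon (P,\partial P)\to (M,\partial M)$, where $P$ is a compact, connected, orientable surface with non-empty boundary, which sends each component of $\partial P$ to a homotopically non-trivial loop.
It is \emph{reduced} if no properly embedded arc joining two distinct components of $\partial P$ is sent to a path homotopic, with endpoints fixed, into $\partial M$.
This property is invariant under homotopies of pairs.
For a slope $\alpha$, put
\[
\Delta(f,\alpha)=\sum_{b}\bigl|f_*[b]\cdot\alpha\bigr| ,
\]
where $b$ runs over the components of $\partial P$.

Motegi asked whether there is a universal bound on the number of JSJ pieces of a manifold obtained by Dehn surgery on a hyperbolic knot in $S^3$; see \cite{EMT}.
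This is one case of a general problem: does an exceptional filling $M(\beta)$ force a bound on the number of JSJ pieces of another filling $M(\alpha)$?
Three groups of earlier results bear on it.

For knots in $S^3$, Eudave-Mu\~noz and Teragaito \cite{EMT} found surgeries containing five disjoint, non-parallel incompressible tori.
Aranda, Ram\'irez-Losada and Rodr\'iguez-Viorato \cite{ARR} showed that a hyperbolic knot exterior contains at most six non-isotopic, nested, essential twice-punctured tori.
The non-integral toroidal surgeries were classified by Gordon and Luecke \cite{GL}, and each of them has two JSJ pieces.

For general $M$, two exceptional slopes have distance at most 8 by Lackenby and Meyerhoff \cite{LM}.
Pairs of toroidal fillings at distance at least 4 were classified by Gordon \cite{Gordon} and by Gordon and Wu \cite{GW}.
We know of no earlier bound on the number of JSJ pieces for toroidal pairs at distance 2 or 3.

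In the opposite direction, Baker and Hoffman \cite{BH} proved that every closed orientable 3-manifold contains a hyperbolic knot with a non-trivial toroidal surgery.
So the general problem has a negative answer unless something more is assumed.

Our results come from the following inequality.

\begin{Theorem}\label{Thm1}
There is a universal constant $C$ with the following property.
If $M(\alpha)$ is irreducible and has $n\ge 2$ JSJ tori, then every reduced singular surface $f\colon P\to M$ satisfies
\[
\Delta(f,\alpha)\le\Bigl(1+\frac{C\log n}{n}\Bigr)\bigl(-\chi(P)\bigr).
\]
\end{Theorem}

Inequalities with coefficient $1$ are known from sutured manifold theory when the filling along $\alpha$ destroys tautness and a homological hypothesis holds.
See Gabai \cite{Gabai}, Scharlemann \cite{Sch}, Wu \cite{Wu} and, for singular surfaces, Lackenby \cite{Lac97}.
Neither condition is available here.
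We create both by drilling out a two-component link, and the main step is to show that many JSJ tori supply such a link meeting the surface only rarely.
That step uses the characteristic $I$-bundles in the complement of the punctured tori, which were applied to Dehn filling by Boyer, Culler, Shalen and Zhang \cite{BCSZ}.

Theorem~\ref{Thm1} has two applications.

\subsection{}

The first solves the general problem at every distance greater than one, whatever the type of the second filling.

\begin{Theorem}[Exceptional fillings at distance at least two]\label{Thm2}
There is a universal constant $n_0$ such that, if $M(\alpha)$ is irreducible and has more than $n_0$ JSJ tori, then $M(\beta)$ is hyperbolic for every slope $\beta$ with $\Delta(\alpha,\beta)\ge 2$.
\end{Theorem}

In terms of knots, this reads as follows.

\begin{Corollary}\label{Cor1}
Let $K$ be a hyperbolic knot in a closed orientable 3-manifold $Y$.
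\begin{enumerate}
\item If $Y$ is not hyperbolic, then an irreducible manifold obtained by non-integral surgery on $K$ has at most $n_0$ JSJ tori, and so at most $n_0+1$ JSJ pieces.
\item If $Y$ is irreducible and has more than $n_0$ JSJ tori, then every non-trivial exceptional surgery on $K$ is integral.
\end{enumerate}
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{Thm2} to the exterior of $K$, with the meridian as $\beta$ for (1) and as $\alpha$ for (2).
\end{proof}

By the theorem of Baker and Hoffman, every manifold as in (2) does contain a hyperbolic knot with a non-trivial toroidal surgery.
Hence the number 2 in Theorem~\ref{Thm2} cannot be replaced by 1.

\subsection{}

The second application concerns embedded surfaces.
Here \emph{essential} means incompressible, $\partial$-incompressible and not boundary parallel.

\begin{Theorem}[Distances to boundary slopes]\label{Thm3}
Suppose that $M(\alpha)$ is irreducible and has $n\ge2$ JSJ tori.
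If $F$ is a connected, orientable, essential surface in $M$ with $|\partial F|\ge 1$ boundary components of slope $\beta$, then
\[
\Delta(\alpha,\beta)\le\Bigl(1+\frac{C\log n}{n}\Bigr)\frac{-\chi(F)}{|\partial F|}.
\]
\end{Theorem}

We do not answer Motegi's question for integral surgeries in $S^3$.
At distance one, our argument would need Theorem~\ref{Thm1} without its error term.
What we obtain in that case is the following, where $n_0\ge 2$ is chosen so that $C\log n/n<1/2$ for all $n>n_0$.

\begin{Corollary}\label{Cor2}
Let $K$ be a hyperbolic knot of genus $g$ in $S^3$.
At most two slopes $r$ yield an irreducible manifold with more than $n_0$ JSJ tori.
They are integers with $|r|<3g$, and if there are two, they are consecutive.
\end{Corollary}

\begin{proof}
Such slopes are exceptional, and so is $1/0$.
By Theorem~\ref{Thm2}, they have distance one from $1/0$ and from each other.
Theorem~\ref{Thm3}, applied to a Seifert surface of minimal genus, gives $|r|\le\frac32(2g-1)$.
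\end{proof}

\section{Singular surfaces and fillings with many JSJ tori}

We begin with cusped surfaces and sutured manifolds.
See \cite{Wu} for the former and \cite{Gabai, Sch} for the latter.

A \emph{cusped surface} is a compact surface $F$ with finitely many disjoint points or arcs marked on $\partial F$, called \emph{cusps}.
If there are $k$ of them, its \emph{cusped Euler characteristic} is $\chi_c(F)=\chi(F)-k/2$.
A \emph{rectangle} is a disk with two cusps.
If $F$ is connected and is not a disk with at most two cusps, then
\begin{equation}\label{eq:six}
k\le -6\chi_c(F).
\end{equation}

Our sutured manifolds $(N,\gamma)$ have a distinguished boundary torus $T$.
The rest of $\partial N$ is the union of two surfaces $R_+$ and $R_-$ meeting in the curves $\gamma$, the \emph{sutures}.
A decomposing surface $S$ is co-oriented, its boundary is transverse to $\gamma$, and no component of $\partial S$ bounds a disk in $R_\pm$.
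Cutting along $S$ leaves two copies $S_\pm$ of it.
The new surface $R'_\pm$ is the union of $S_\pm$ with what remains of $R_\pm$.
Boundary tori other than $T$ which have not yet been cut are counted as part of $R_+$.
In \cite{Gabai} they are counted as toral sutures.
This makes no difference once they are cut, since decomposing surfaces meet them in coherently oriented curves.

An \emph{$I$-cobordism} between two closed connected surfaces is a compact oriented 3-manifold bounded by them, into whose first homology that of each surface injects.
We use the following form of Gabai's theorem.

\begin{Lemma}[{\cite[Theorem 1.8 and its proof]{Gabai}}]\label{LemGabai}
Let $N$ be a compact, connected, orientable, irreducible 3-manifold bounded by at least two tori, and let $T$ be one of them.
Suppose that $H_2(N,\partial N-T)\neq0$ and that every $I$-cobordism in $N$ from $T$ to another surface is a product.
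Then there are taut sutured manifolds
\[
(N,\emptyset)=(N_0,\gamma_0),\ (N_1,\gamma_1),\ \dots,\ (N_l,\gamma_l),
\]
each obtained from the preceding one by decomposing along a surface disjoint from $T$, such that the component of $N_l$ containing $T$ is a collar $T\times[0,1]$.
The sutures on $T\times\{1\}$ are a positive even number of parallel essential curves, of slope $\delta$ say.
The filling of $N$ along any slope on $T$ other than $\delta$ is irreducible.
\end{Lemma}

From tautness we shall need only that $\pi_2(N_i)=0$ and that $R_\pm$ are $\pi_1$-injective in $N_i$.

The next lemma follows a surface through this sequence.
Its proof is the parameterizing surface argument of \cite[Section 7]{Sch}, extended to maps as in \cite{Lac97}.
The final count of cusps around each boundary component is the one used for degeneracy slopes in \cite{Wu, Ichihara}.

\begin{Lemma}\label{LemDrill}
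Let $L=c_1\cup c_2$ be a link in the interior of $M$.
Suppose that $c_1$ is non-trivial in $\pi_1(M)$ and bounds an embedded disk in $M(\alpha)-c_2$, and that $c_2$ has infinite order in $\pi_1(M(\alpha))$.
Then every reduced singular surface $f\colon P\to M$ transverse to $L$ satisfies
\[
\Delta(f,\alpha)\le-\chi(P)+|f^{-1}(L)|.
\]
\end{Lemma}

\begin{proof}
Let $N$ be the exterior of $L$ in $M$, and let $T=\partial M$.
Neither $c_i$ lies in a ball in $M$, so $N$ is irreducible.
Since $N$ has three boundary tori, $b_1(N)\ge3$, and so $H_2(N,\partial N-T)\cong H^1(N,T)\ne0$.

The link $L$ lies in no solid torus in $M$.
Otherwise $c_1$ would be homotopic to a non-zero power of the core.
The core, and hence $c_2$, would then have finite order in $\pi_1(M(\alpha))$.
Now let $W\subset N$ be an $I$-cobordism from $T$ to $T'$.
By duality $T'$ is a torus, and it bounds a submanifold $V$ of $M$ containing $L$.
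If $T'$ were compressible in $M$, then $V$ would be a solid torus or would lie in a ball.
Thus $T'$ is incompressible, and $W$ is a product because $M$ is hyperbolic.

So Lemma~\ref{LemGabai} applies.
The boundary of a neighborhood of the disk spanning $c_1$ is a sphere separating $c_1$ from $c_2$ in $M(\alpha)$.
Hence the filling of $N$ along $\alpha$ is reducible, and $\delta=\alpha$.

Consider maps $g\colon(F,\partial F)\to(N_i,\partial N_i)$ transverse to $\gamma_i$, and regard the points of $g^{-1}(\gamma_i)$ as cusps.
Call $g$ \emph{admissible} if the following hold.
\begin{enumerate}
\item $F$ is a compact subsurface of $P$ containing $\partial P$, and $g(\partial F-\partial P)\subset R_+\cup R_-$.
\item As a map to $M$, $g$ is homotopic to $f|_F$ relative to $\partial P$.
\item No component of $F$ is a disk without cusps.
\end{enumerate}
Each boundary circle carries an even number of cusps, so (3) says that every component has $\chi_c\le0$.
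The restriction of $f$ to $f^{-1}(N)$ is admissible, and has $\chi_c=\chi(P)-|f^{-1}(L)|$.
We show by induction that every $N_i$ receives an admissible map with
\begin{equation}\label{eq:index}
\chi_c(F)\ge\chi(P)-|f^{-1}(L)|.
\end{equation}

Let $S\subset N_i$ be the next decomposing surface.
Among the admissible maps to $N_i$ which satisfy \eqref{eq:index} and are in general position with respect to $S$, choose $g$ to minimize first $|g^{-1}(\partial S)|$ and then the number of circles in $g^{-1}(S)$.
Cut $F$ along $g^{-1}(S)$.
Each arc raises $\chi$ by one, and each of its endpoints creates exactly one cusp.
So $\chi_c$ is unchanged, and only (3) needs to be checked.

Suppose that a disk $E$ without cusps appears, with boundary sent to $R'_+$, say.
Then $g|_{\partial E}$ extends to a map $h\colon E\to R'_+$.
The surface $R'_+$ is divided by a 1-manifold $s$ into $S_+$ and parts of $R_+$.
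No circle of $s$ bounds a disk in $R'_+$, because $R_+$ is incompressible and no component of $\partial S$ bounds a disk in it.
So we may take $h$ transverse to $s$, with no circles in $h^{-1}(s)$.

If $h^{-1}(s)$ is empty, then $\partial E$ is a circle of $g^{-1}(S)$, by (3) for $g$, and $h(E)\subset S_+$.
A homotopy of $g$ removes this circle, contrary to our choice.
Otherwise, an outermost arc of $h^{-1}(s)$ cuts off a single side $\sigma$ of $E$.
If $\sigma\subset\partial F$, then $g|_\sigma$ is homotopic within $R_+$ into $\partial S$, and a homotopy of $g$ removes two points of $g^{-1}(\partial S)$.
If $\sigma$ is an arc of $g^{-1}(S)$, then $g|_\sigma$ is homotopic within $S$ into $\partial S\cap R_+$.
Perform this homotopy and cut $F$ along $\sigma$.
This removes two points of $g^{-1}(\partial S)$, creates no cusps, and raises $\chi_c$ by one.
The component which was cut had $\chi_c\le0$, so at most one disk without cusps arises.
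After discarding it, we have an admissible map which still satisfies \eqref{eq:index}.
Both cases contradict our choice, and the induction is complete.

Finally, take such a map to $N_l$.
Let $F_b$ be the component of $F$ containing a component $b$ of $\partial P$.
It is sent into $T\times[0,1]$, so it contains no other component of $\partial P$, as $f$ is reduced.
Thus $\partial F_b-b$ represents $-f_*[b]$ in $T\times\{1\}$, and it carries at least $2|f_*[b]\cdot\alpha|$ cusps.
Since $F_b$ is not a disk, $\chi_c(F_b)\le-|f_*[b]\cdot\alpha|$.
The other components have $\chi_c\le0$.
Hence $\chi_c(F)\le-\Delta(f,\alpha)$, and \eqref{eq:index} gives the result.
\end{proof}

Two more lemmas will help us to find $c_2$.
The first is an averaging argument of Federer--Fleming type.

\begin{Lemma}\label{LemGraph}
There is a universal constant $C_0$ such that every connected, orientable, complete hyperbolic 3-manifold $Z$ of finite volume has a compact subset $Z_0$ with the following property.
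Given finitely many geodesic triangles mapped into $Z$, of total area $a$, there is a $\pi_1$-surjective map to $Z$ of a finite connected graph, with image in $Z_0$, which meets the triangles transversely in at most $C_0a$ points, counted with multiplicity.
\end{Lemma}

\begin{proof}
By the Margulis lemma there is a universal $\eta>0$ such that the set $Z'$ of points of injectivity radius at least $20\eta$ is compact and connected, and carries $\pi_1(Z)$.
Let $Z_0$ be its closed $4\eta$-neighborhood.
Take a maximal $\eta$-separated subset $\{z_j\}$ of $Z'$ as vertices, and join two of them when their distance is less than $3\eta$.
Send each vertex $z_j$ independently to a uniformly random point of the ball $B(z_j,\eta)$, and send the edges to shortest geodesics.
Every loop in $Z'$ is homotopic to an edge loop, so this map is $\pi_1$-surjective.

An edge at $z_j$ is sent into $B(z_j,4\eta)$.
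Parametrize it by $[0,1]$ with constant speed.
For each $t$, the point with parameter $t$ has universally bounded probability density.
Indeed, once the farther endpoint is fixed, this point is the image of the other endpoint under a radial contraction by a factor of at least $1/2$.
The speed is at most $5\eta$.
By the area formula, the expected number of intersections with this edge is therefore at most a universal multiple of the area of the triangles inside $B(z_j,4\eta)$.
The valences of the vertices and the multiplicity of this family of balls are universally bounded.
Summing over the edges proves the lemma.
\end{proof}

The second goes back to Erd\H{o}s and P\'osa \cite{EP}.

\begin{Lemma}\label{LemCycle}
A finite graph with first Betti number $r\ge1$ and non-negative edge weights of sum $w$ contains an embedded cycle of weight at most $w(2\log_2r+2)/r$.
\end{Lemma}

\begin{proof}
Prune all trees and suppress the vertices of valence two.
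Each remaining component is a circle or has all valences at least three.
In the latter case it has fewer than $2r$ vertices, and counting non-backtracking paths from one vertex gives a cycle with at most $2\lceil\log_2r\rceil$ edges.
In either case we find a cycle whose removal lowers the Betti number by at most $2\log_2r+2$.
Repeating this yields at least $r/(2\log_2r+2)$ edge-disjoint cycles, and we take the lightest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
Put $Y=M(\alpha)$ and $x=-\chi(P)$.
Since $\partial M$ is incompressible, $x\ge0$.
We shall find a link as in Lemma~\ref{LemDrill}, and a homotopy of $f$ after which $|f^{-1}(L)|\le Cx\log n/n$.

Isotope the JSJ tori $T_1,\dots,T_n$ to meet the core $K$ of the filling in as few points as possible.
Then each $T_i\cap M$ is an essential surface with non-empty boundary of slope $\alpha$.
Removing open collars of the tori leaves the JSJ pieces $Y_v$.
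Since $n\ge2$, minimality of the JSJ family gives the following standard facts.
\begin{enumerate}
\item[(J1)] No piece is $T^2\times I$, and each $T_i$ is adjacent to a piece which is not an $I$-bundle.
\item[(J2)] Two essential annuli in pieces which meet $T_i$ from opposite sides have different slopes on $T_i$.
\end{enumerate}

Let $M_v=Y_v\cap M$, with \emph{horizontal boundary} $\partial_hM_v=M\cap\partial Y_v$.
If $M_v$ is an $I$-bundle with this horizontal boundary, then $Y_v$ is the twisted $I$-bundle over the Klein bottle.
In that case we absorb $M_v$ into the adjacent collar and drop it from the list.
By (J1), the part in $M$ of the collar of $T_i$ becomes an $I$-bundle $U_i$ over a punctured torus or a punctured Klein bottle.
Let $\Sigma$ be the union of the horizontal boundaries $\partial_hU_i$.
Each component of $\Sigma$ is capped off by meridian disks to an incompressible torus in $Y$.

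Apply the characteristic submanifold theorem \cite{JS, Joh} and Thurston's uniformization theorem \cite{Morgan} to each remaining pair $(M_v,\partial_hM_v)$; see also \cite[Chapter 5]{CM} and \cite{AST}.
We get a family $\mathcal A$ of disjoint, incompressible annuli in the manifolds $M_v$, with boundary in $\Sigma$ and not parallel into $\Sigma$, as follows.
Call the components $X$ of $M$ cut along $\Sigma\cup\mathcal A$ \emph{blocks}.
The \emph{vertical boundary} of $X$ consists of the annuli coming from $\mathcal A\cup\partial M$, and the rest of $\partial X$ is its horizontal boundary.
Each block is $\pi_1$-injective in $M$, and is of one of three types.
\begin{enumerate}
\item[(a)] An $I$-bundle with the given horizontal and vertical boundaries. The $U_i$ are of this type.
\item[(b)] A solid torus whose meridian must cross the vertical boundary at least three times.
\item[(c)] A hyperbolic manifold of finite volume with totally geodesic boundary, truncated along rank one cusps which form the vertical boundary.
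\end{enumerate}
By adding annuli parallel to those of $M_v\cap\partial M$, we arrange that only blocks of type (a) meet $\partial M$.
By deleting annuli with $I$-bundles on both sides, we arrange that every annulus of $\mathcal A$ abuts a block of type (b) or (c).

In the universal cover of a block, each vertical boundary strip joins two distinct horizontal components.
Moreover:
\begin{enumerate}
\item[($*$)] For types (b) and (c), distinct strips never join the same pair of horizontal components.
\end{enumerate}
For (b) this holds because there are at least three strips, arranged cyclically.
For (c) it holds because two disjoint geodesic planes have at most one common ideal point.

Put $\mathcal C=\partial\mathcal A$.
Every component of $\Sigma$ contains a curve of $\mathcal C$.
Otherwise it would be a horizontal boundary component of a block in some $M_v$ meeting $\partial M$.
This block would be an $I$-bundle with all of its vertical boundary in $\partial M$.
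It would then equal $M_v$, and would have been absorbed.

We now position $f$.
Make $f|_{\partial P}$ meet $\partial\Sigma$ minimally, and keep it fixed from now on.
Among maps homotopic to $f$ and in general position, minimize lexicographically
\[
\bigl(\,|f^{-1}(\mathcal C)|,\ \text{number of circles in }f^{-1}(\Sigma),\ \text{number of circles in }f^{-1}(\mathcal A)\,\bigr).
\]
The components of $P$ cut along $f^{-1}(\Sigma\cup\mathcal A)$ are called \emph{faces}.
The cusps of a face are its boundary arcs which are sent to the vertical boundary of its block.
The values of $\chi_c$ on the faces add up to $\chi(P)$.
An arc mapped to an annulus is \emph{spanning} if its ends go to different boundary circles.

\begin{Claim}\label{Cl1}
Every face has $\chi_c\le0$, no face in a block of type {\rm(b)} or {\rm(c)} is a rectangle, and $|f^{-1}(\mathcal C)|\le12x$.
\end{Claim}

\begin{proof}
A non-spanning arc of $f^{-1}(\mathcal A)$ could be pushed across $\Sigma$, removing two points of $f^{-1}(\mathcal C)$.
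The cusps on $\partial P$ are spanning by the choice of $f|_{\partial P}$.
So all cusps are spanning, and lifting to the universal cover of a block shows that no face is a disk with one cusp.
A disk without cusps would be bounded by a circle of $f^{-1}(\Sigma)$ or $f^{-1}(\mathcal A)$.
That circle could be removed, since these surfaces are $\pi_1$-injective and $\pi_2(M)=0$.
This proves the first assertion.

Suppose that a rectangle is sent to a block of type (b) or (c).
By ($*$), its two cusps lift to the same strip.
So an arc across the rectangle joining the cusps is sent to a path homotopic into $\mathcal A$.
Pushing this arc through $\mathcal A$ replaces two spanning arcs by two non-spanning arcs, without changing $f^{-1}(\mathcal C)$.
Then $|f^{-1}(\mathcal C)|$ can be reduced, a contradiction.

Each arc of $f^{-1}(\mathcal A)$ is a cusp of a face in a block of type (b) or (c).
By \eqref{eq:six} there are at most $6x$ such arcs, and their endpoints make up $f^{-1}(\mathcal C)$.
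\end{proof}

\begin{Claim}\label{Cl2}
After a homotopy supported in the interior of one $U_i$, there is a knot $c_1$, non-trivial in $\pi_1(M)$, with $|f^{-1}(c_1)|\le30x/n$.
It bounds an embedded disk in $Y$ which misses the interiors of the manifolds $M_v$ and all curves of $\mathcal C$ that are essential in their capped tori.
\end{Claim}

\begin{proof}
Let $x_i=-\chi_c(f^{-1}(U_i))$ and $m_i=|f^{-1}(\mathcal C\cap\partial_hU_i)|$.
By Claim~\ref{Cl1}, we can choose $i$ with $6x_i+2m_i\le30x/n$.
If a curve of $\mathcal C\cap\partial_hU_i$ bounds a disk in its capped torus, take it as $c_1$.
So assume that none does.

Let $a$ consist of one curve of $\mathcal C$ in each component of $\partial_hU_i$.
The annuli of $\mathcal A$ incident to $a$ are essential in their JSJ pieces.
Indeed, they are incompressible there.
If one were parallel to an annulus $A'\subset\partial Y_v$, then $A'$ would meet $K$, as no annulus of $\mathcal A$ is parallel into $\Sigma$ in $M$.
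An isotopy across the region of parallelism would then reduce the intersection of the JSJ tori with $K$.

Let $\pi\colon U_i\to B$ be the bundle projection, and let $\widehat B$ be the torus or Klein bottle obtained by capping off $B$.
Give $B$ a hyperbolic metric with geodesic boundary.
After changing $\pi$ by an isotopy, $a$ is geodesic in the lifted metric on $\partial_hU_i$.
We check that $\pi(a)$ cuts $\widehat B$ into open disks.
If $U_i$ is a product, then $\pi(a)$ consists of two simple curves with different slopes in $\widehat B$ by (J2), and this is clear.
If $U_i$ is twisted, let $\tau$ be the deck involution of the torus covering $\widehat B$.
The two slopes preserved by $\tau$ bound essential annuli in the twisted $I$-bundle over $\widehat B$.
So $a$ and $\tau a$ have different slopes by (J2), and they cut the torus into disks.
These disks are freely permuted by $\tau$, and so project to disks in $\widehat B$.

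Let $D$ be a component of $B-\pi(a)$ which meets $\partial B$.
Take a simple closed curve $c\subset D$ running close to the frontier of $D$.
It bounds a compact deformation retract $D_0$ of $D$ containing $D\cap\partial B$.
Let $c_1$ be the copy of $c$ in the zero section.
It is non-trivial in $\pi_1(B)$, hence in $\pi_1(M)$, and capping off $D_0$ gives the required disk in $Y$.

It remains to count intersections.
Put $A=\pi^{-1}(c)$.
By a homotopy in the interior of $U_i$, make $f$ transverse to $A$ with as few spanning arcs in $f^{-1}(A)$ as possible.
Cut $f^{-1}(U_i)$ along these spanning arcs only, and count their copies as additional cusps.
As in Claim~\ref{Cl1}, every resulting component has $\chi_c\le0$.
Call the side of a spanning arc which faces away from $\pi^{-1}(D_0)$ its \emph{outer} side.

We assert that a rectangle $R$ on the outer side of a spanning arc has a point of $f^{-1}(a)$ on its boundary.
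Suppose not, and lift $R$ to the universal cover $\widetilde B\times[-1,1]$ of $U_i$.
Its two horizontal sides go to the top and the bottom.
Each geodesic line of $\widetilde B$ over $\pi(a)$ is the projection of a lift of $a$ lying in the top or the bottom.
Hence no such line separates the projections of the two cusps of $R$.
By convexity, both cusps lie over the same lift $\widetilde D$ of $D$, and therefore over the lift $\widetilde D_0\subset\widetilde D$ of $D_0$.

The components of $f^{-1}(A)$ inside $R$ are circles, or arcs with both ends on one horizontal side.
So there is an arc $\rho\subset R$ joining the cusps whose interior avoids $f^{-1}(A)$.
Its lift starts over a line $\tilde c\subset\partial\widetilde D_0$ and stays on the side of $\tilde c$ away from $\widetilde D_0$.
It must therefore end over $\tilde c$ as well.
Pushing $\rho$ through $A$ replaces two spanning arcs by two non-spanning arcs.
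This contradicts minimality and proves the assertion.

Now count the spanning arcs by their outer sides.
Rectangles account for at most $2m_i$ of them, and the other components for at most $6x_i$, by \eqref{eq:six}.
After a homotopy near $A$, each spanning arc crosses the core $c_1$ once, and the other components of $f^{-1}(A)$ miss it.
Thus $|f^{-1}(c_1)|\le6x_i+2m_i$.
\end{proof}

\begin{Claim}\label{Cl3}
After a homotopy supported in the interiors of the blocks of type {\rm(c)}, there is a knot $c_2$ of infinite order in $\pi_1(Y)$ with
\[
|f^{-1}(c_2)|\le C_1x\,\frac{\log n}{n},
\]
where $C_1$ is universal.
It is a curve of $\mathcal C$ essential in its capped torus, or it lies in the interior of a block of type {\rm(c)}.
\end{Claim}

\begin{proof}
Using (J1), choose for each $i$ a component $\Sigma_i$ of $\partial_hU_i$ lying on a piece which is not an $I$-bundle.
Suppose that at least $n/2$ of the $\Sigma_i$ contain a curve of $\mathcal C$ essential in the capped torus.
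By Claim~\ref{Cl1}, one of these curves meets $f$ at most $24x/n$ times, and we take it as $c_2$.

Otherwise, at least $r=\lceil n/2\rceil$ of the surfaces $\Sigma_i-\mathcal C$ have a component of genus one.
Such a component lies in the horizontal boundary of a block $X\subset Y_v$, where $Y_v$ is not an $I$-bundle.
This block is not of type (b), whose horizontal components are annuli.
Suppose that it is of type (a).
Then each of its horizontal components is the complement of disjoint disks in a torus of $\partial Y_v$.
Each vertical annulus of $X$ forms a sphere together with two of these disks.
Since $Y_v$ is irreducible with incompressible boundary, that sphere bounds a ball on the side away from $X$.
The bundle structure extends over these balls to all of $Y_v$, a contradiction.
So $X$ is of type (c).

Let $G$ be the disjoint union of the blocks of type (c).
We have shown that the image of
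\begin{equation}\label{eq:hom}
H_1(G;\mathbb Q)\longrightarrow\bigoplus_vH_1(Y_v;\mathbb Q)
\end{equation}
contains the image of the first homology of $r$ distinct boundary tori.
That homology has dimension $2r$, and its kernel is isotropic for the intersection form.
Hence \eqref{eq:hom} has rank at least $r$.

Next we straighten the faces in $G$.
Let $X$ be a block of type (c), and let $\overline X$ be the complete manifold obtained by restoring its cusps.
Its double $Z$ along the geodesic boundary has finite volume.
We take the truncation so deep that the removed cusps miss the set $Z_0$ of Lemma~\ref{LemGraph} and its mirror image.

Let $F$ be a face in $X$ with $k$ cusps, and put $y=-\chi_c(F)$.
If $y=0$, then $F$ is an annulus without cusps, by Claim~\ref{Cl1}.
If its core is essential in $X$, then $f|_F$ is homotopic into $\partial X$, by acylindricity.
If not, then $f|_F$ is homotopic into the union of $\partial X$ and an arc.
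Either way, it can be made to miss a generic curve in the interior of $X$.

If $y>0$, then $y\ge1/2$, and $k\le6y$ by \eqref{eq:six}.
Triangulate $F$ with vertices at the ends of its cusps and one vertex on each boundary circle without cusps.
There are at most $2k+2-\chi(F)$ vertices, so the number of triangles is at most
\[
2k+2-3\chi(F)=k/2+3y+2\le10y.
\]
Straighten the triangles in $\overline X$, and then retract the cusps of $\overline X$ to the vertical boundary of $X$.
Boundary planes and horoballs are convex, so this is a homotopy of maps of pairs $(F,\partial F)\to(X,\partial X)$.
The part of the new map in the interior of $X$ lies in geodesic triangles of total area at most $10\pi y$.

Apply Lemma~\ref{LemGraph} to $Z$, using all these triangles and their mirror images, and fold the resulting graph into $X$.
Doing this for each block gives a graph $\Gamma\to G$ which is surjective on $H_1$.
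Weight each edge by its number of intersections with the triangles.
The total weight is at most $20\pi C_0x$.
Choose a subgraph consisting of a maximal forest and $r$ further edges, whose rational first homology injects into the right side of \eqref{eq:hom}.
By Lemma~\ref{LemCycle}, it contains an embedded cycle of weight at most
\[
20\pi C_0x\,\frac{2\log_2r+2}{r}\le80\pi C_0x\,\frac{\log_2n+1}{n}.
\]
Perturb the image of this cycle to a knot $c_2$ in the interior of its block.
It is non-zero in some $H_1(Y_v;\mathbb Q)$, so it has infinite order in $\pi_1(Y_v)$, which injects into $\pi_1(Y)$.
Finally, restore the original boundary values of the faces within a collar of $\partial G$ thin enough to miss $c_2$.
\end{proof}

The homotopies in Claims~\ref{Cl2} and \ref{Cl3} have disjoint supports, and neither changes $f^{-1}(\mathcal C)$.
So we may perform both.
The disk spanning $c_1$ misses $c_2$, and Lemma~\ref{LemDrill} gives
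\[
\Delta(f,\alpha)\le x+\frac{30x}{n}+C_1x\,\frac{\log n}{n}.
\]
As $n\ge2$, the theorem holds with $C=C_1+30/\log2$.
\end{proof}

\section{Applications}

It remains to derive Theorems~\ref{Thm2} and \ref{Thm3} from Theorem~\ref{Thm1}.

\subsection{Exceptional fillings at distance at least two}

The surfaces used here are those in the proofs of the 6-theorem by Agol \cite{Agol} and Lackenby \cite{Lac00}.

\begin{proof}[Proof of Theorem~\ref{Thm2}]
Choose $n_0\ge2$ so that $C\log n/n<1/2$ for all $n>n_0$.
Suppose that $M(\alpha)$ is irreducible with more than $n_0$ JSJ tori, and that $M(\beta)$ is not hyperbolic.
By geometrization \cite{Perelman}, either $\pi_1(M(\beta))$ is finite, or $\pi_2(M(\beta))\ne0$, or $\pi_1(M(\beta))$ contains $\mathbb Z^2$.
We construct a reduced singular surface $f\colon P\to M$ having $p\ge1$ boundary components sent to non-zero multiples of $\beta$, with $-\chi(P)\le p$.

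Suppose first that $\pi_1(M(\beta))$ is finite.
Then some loop in $\partial M$ which is not a multiple of $\beta$ is null-homotopic in $M(\beta)$.
This gives a map of a planar surface $(P,\partial P)\to(M,\partial M)$ sending one boundary component to a class which is not a multiple of $\beta$, and the other $p$ to multiples of $\beta$.
Choose such a map with $p$ minimal.
Then $p\ge1$, since $\partial M$ is incompressible.
None of the multiples is zero, or that component could be capped off.
If an arc joining distinct boundary components were homotopic into $\partial M$, then cutting along it would merge them and reduce $p$.
So the map is a reduced singular surface, and $-\chi(P)=p-1$.

In the other cases, take an essential map of a sphere or a $\pi_1$-injective map of a torus into $M(\beta)$.
Homotope it so that $p$ disjoint disks are sent into the filling solid torus and their complement $P$ is sent into $M$, with $p$ minimal.
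We have $p\ge1$, because $\pi_2(M)=0$ and every $\mathbb Z^2$ in $\pi_1(M)$ is peripheral.
A disk whose boundary is trivial in $\partial M$ could be pushed out of the solid torus.
An arc joining distinct boundary components and homotopic into $\partial M$ would let us merge two disks.
So the restriction to $P$ is a reduced singular surface, and $-\chi(P)\le p$.

Theorem~\ref{Thm1} now gives
\[
p\,\Delta(\alpha,\beta)\le\Delta(f,\alpha)\le\tfrac32\,p .
\]
Hence $\Delta(\alpha,\beta)\le1$.
\end{proof}

\subsection{Distances to boundary slopes}

\begin{proof}[Proof of Theorem~\ref{Thm3}]
Since $F$ is two-sided and essential, no essential arc of $F$ is homotopic into $\partial M$ with endpoints fixed.
The inclusion $f\colon F\to M$ is therefore a reduced singular surface.
It has $\Delta(f,\alpha)=|\partial F|\,\Delta(\alpha,\beta)$, so the inequality follows from Theorem~\ref{Thm1}.
\end{proof}

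\begin{thebibliography}{BCSZ05}

\bibitem[Ago00]{Agol}
I. Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. \textbf{4} (2000), 431--449.

\bibitem[AST07]{AST}
I. Agol, P. A. Storm and W. P. Thurston, \emph{Lower bounds on volumes of hyperbolic Haken 3-manifolds}, J. Amer. Math. Soc. \textbf{20} (2007), 1053--1077.

\bibitem[ARR23]{ARR}
R. Aranda, E. Ram\'irez-Losada and J. Rodr\'iguez-Viorato, \emph{A bound on the number of twice-punctured tori in a knot exterior}, arXiv:2304.09312.

\bibitem[BH22]{BH}
K. L. Baker and N. R. Hoffman, \emph{Exceptional surgeries in 3-manifolds}, Proc. Amer. Math. Soc. Ser. B \textbf{9} (2022), 351--357.

\bibitem[BCSZ05]{BCSZ}
S. Boyer, M. Culler, P. B. Shalen and X. Zhang, \emph{Characteristic subsurfaces and Dehn filling}, Trans. Amer. Math. Soc. \textbf{357} (2005), 2389--2444.

\bibitem[CM04]{CM}
R. D. Canary and D. McCullough, \emph{Homotopy equivalences of 3-manifolds and deformation theory of Kleinian groups}, Mem. Amer. Math. Soc. \textbf{172} (2004), no.~812.

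\bibitem[EP62]{EP}
P. Erd\H{o}s and L. P\'osa, \emph{On the maximal number of disjoint circuits of a graph}, Publ. Math. Debrecen \textbf{9} (1962), 3--12.

\bibitem[EMT23]{EMT}
M. Eudave-Mu\~noz and M. Teragaito, \emph{Hyperbolic knots with a large toroidal surgery}, arXiv:2310.10087.

\bibitem[Gab87]{Gabai}
D. Gabai, \emph{Foliations and the topology of 3-manifolds. II}, J. Differential Geom. \textbf{26} (1987), 461--478.

\bibitem[Gor98]{Gordon}
C. McA. Gordon, \emph{Boundary slopes of punctured tori in 3-manifolds}, Trans. Amer. Math. Soc. \textbf{350} (1998), 1713--1790.

\bibitem[GL04]{GL}
C. McA. Gordon and J. Luecke, \emph{Non-integral toroidal Dehn surgeries}, Comm. Anal. Geom. \textbf{12} (2004), 417--485.

\bibitem[GW08]{GW}
C. McA. Gordon and Y.-Q. Wu, \emph{Toroidal Dehn fillings on hyperbolic 3-manifolds}, Mem. Amer. Math. Soc. \textbf{194} (2008), no.~909.

\bibitem[Ich25]{Ichihara}
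K. Ichihara, \emph{Degeneracy slopes, boundary slopes and exceptional surgery slopes}, arXiv preprint, 2025.

\bibitem[JS79]{JS}
W. H. Jaco and P. B. Shalen, \emph{Seifert fibered spaces in 3-manifolds}, Mem. Amer. Math. Soc. \textbf{21} (1979), no.~220.

\bibitem[Joh79]{Joh}
K. Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math., vol. 761, Springer, 1979.

\bibitem[Lac97]{Lac97}
M. Lackenby, \emph{Dehn surgery on knots in 3-manifolds}, J. Amer. Math. Soc. \textbf{10} (1997), 835--864.

\bibitem[Lac00]{Lac00}
M. Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. \textbf{140} (2000), 243--282.

\bibitem[LM13]{LM}
M. Lackenby and R. Meyerhoff, \emph{The maximal number of exceptional Dehn surgeries}, Invent. Math. \textbf{191} (2013), 341--382.

\bibitem[Mor84]{Morgan}
J. W. Morgan, \emph{On Thurston's uniformization theorem for three-dimensional manifolds}, The Smith conjecture, Academic Press, 1984, 37--125.

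\bibitem[Per03]{Perelman}
G. Perelman, preprints on the Ricci flow, arXiv:math/0211159, arXiv:math/0303109 and arXiv:math/0307245.

\bibitem[Sch89]{Sch}
M. Scharlemann, \emph{Sutured manifolds and generalized Thurston norms}, J. Differential Geom. \textbf{29} (1989), 557--614.

\bibitem[Wu98]{Wu}
Y.-Q. Wu, \emph{Sutured manifold hierarchies, essential laminations, and Dehn surgery}, J. Differential Geom. \textbf{48} (1998), 407--437.

\end{thebibliography}

\end{document}
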